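\documentclass[leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\x}{\mathbf{x}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\GPer}{GPer}
\DeclareMathOperator{\divergence}{div}

\begin{document}

\title{A counting proof of the consistency of the graph perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia Trillos, Slep\v{c}ev and von Brecht estimated the perimeter of a set
$\Omega\subseteq(0,1)^d$ by a rescaled cut in the geometric graph of radius $\veps_n$ on $n$
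random points. Their main theorem bounds all central moments of the estimator, for every set of
finite perimeter, and deduces strong consistency. We prove the moment bounds by a short count,
which treats sparse and dense graphs together and uses no result from the theory of
$U$-statistics. The same count gives almost sure convergence when
$n^2\veps_n^{d+1}/\log\log n\to\infty$. We also show that this rate is sharp. In particular, the
condition $n^2\veps_n^{d+1}\to\infty$ of the original statement is not sufficient by itself.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the estimation of the perimeter of a set $\Omega\subseteq D:=(0,1)^d$,
$d\geq2$, from a labeled random sample. The sample consists of the first $n$ terms of a sequence
$\x_1,\x_2,\dots$ of independent uniform points of $D$, and the label of a point records whether
it lies in $\Omega$. The estimator counts the pairs of nearby points with different labels.

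Garc\'ia Trillos, Slep\v{c}ev and von Brecht \cite[Theorem 1.1]{GSB} bounded the central moments
of this estimator with no assumption on $\Omega$ beyond finite perimeter. Their proof splits the
estimator by Hoeffding's decomposition, and applies Bernstein's inequality to the linear part and
the moment inequality of Gin\'e, Lata{\l}a and Zinn \cite{GLZ} to the degenerate part. This calls
for estimates on five norms of the projected kernels. Here we expand the moment and count the
terms. The only information about the kernel that enters is the probability that a pair is cut
and the volume of a ball. Subsection \ref{sec:discussion} describes related work.

\subsection{Set-up and main results}

We keep the notation of \cite{GSB}. The perimeter of a measurable set $\Omega$ relative to $D$ is
\[
\Per(\Omega):=\sup\Big\{\int_\Omega\divergence v\,\Rd x\;:\;
v\in C_c^\infty(D,\R^d),\ |v|\leq1\Big\}.
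\]
For $\veps>0$, the number of edges of the geometric graph that are cut by $\Omega$ is
\[
S_{n,\veps}:=\sum_{1\leq i<j\leq n}h_\veps(\x_i,\x_j),\qquad
h_\veps(x,y):=\1_{\{|x-y|\leq\veps\}}\,|\1_\Omega(x)-\1_\Omega(y)|.
\]
The \emph{graph perimeter} and its mean, the \emph{non-local perimeter}, are
\[
\GPer_{n,\veps}(\Omega):=\frac{2\,S_{n,\veps}}{n(n-1)\veps^{d+1}},\qquad
\Per_\veps(\Omega):=\frac1{\veps^{d+1}}\int_D\int_D h_\veps(x,y)\,\Rd x\,\Rd y .
\]
Let $B$ be the unit ball of $\R^d$, let $\omega_d$ be its volume, and put
$\sigma_d:=\int_B|z_1|\,\Rd z$. We write $a_n\ll b_n$ when $a_n/b_n\to0$. The size of the
fluctuations is given by
\begin{equation}\label{eq:f}
f(n,\veps):=\max\Big\{\frac1{\sqrt{n\veps}},\ \frac1{n\veps^{(d+1)/2}}\Big\}.
\end{equation}
The first term is the larger one exactly when $\veps\geq n^{-1/d}$. Thus \eqref{eq:f} agrees with
the rate in \cite{GSB}, which is defined for $\veps\geq n^{-2/(d+1)}$.

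\begin{theorem}\label{thm:main}
Let $\Omega\subseteq D$ have finite perimeter.
\begin{enumerate}
\item[(i)] For all $p\geq1$, $n\geq2$ and $\veps\geq n^{-2/(d+1)}$,
\begin{equation}\label{eq:moments}
\E\big|\GPer_{n,\veps}(\Omega)-\E\GPer_{n,\veps}(\Omega)\big|^p
\leq C_{p,d}\Big(\max\{1,\Per(\Omega)\}^{1/2}f(n,\veps)\Big)^p,
\end{equation}
where $C_{p,d}$ depends only on $p$ and $d$.
\item[(ii)] Let $n^{-2/(d+1)}\ll\veps_n\ll1$. Then
$\GPer_{n,\veps_n}(\Omega)\to\sigma_d\Per(\Omega)$ in $L^p$ for every $p<\infty$. The convergence
is almost sure if
\begin{equation}\label{eq:summable}
\sum_n f(n,\veps_n)^p<\infty\quad\text{for some }p\geq1,
\end{equation}
and also if
\begin{equation}\label{eq:loglog}
n^2\veps_n^{d+1}\gg\log\log n .
\end{equation}
\end{enumerate}
\end{theorem}

Part (i) implies the moment bound of \cite[Theorem 1.1]{GSB}, where the factor
$\max\{1,\Per(\Omega)\}$ appears without the square root. Part (ii) differs from the statement in
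\cite{GSB}, which asserts almost sure convergence whenever $n^{-2/(d+1)}\ll\veps_n\ll1$. The
justification given there is Markov's inequality and the Borel--Cantelli lemma, and that argument
needs \eqref{eq:summable}. Some additional condition is in fact necessary.

\begin{proposition}\label{prop:sharp}
Let $0<\Per(\Omega)<\infty$, and suppose that for all large $n$
\[
n^2\veps_n^{d+1}\leq\frac{\log\log n}{4\sigma_d\Per(\Omega)} .
\]
Then, almost surely, $\GPer_{n,\veps_n}(\Omega)=0$ for infinitely many $n$.
\end{proposition}

\begin{remark}
Take any $a>0$ and define $\veps_n$ by $n^2\veps_n^{d+1}=a\log\log n$. Then
$n^{-2/(d+1)}\ll\veps_n\ll1$, but almost sure convergence fails for every sufficiently small
ball $\Omega$. So the assertion in \cite{GSB} is false if $\ll$ has its usual meaning, and
\eqref{eq:loglog} cannot be weakened to $n^2\veps_n^{d+1}\geq a\log\log n$ for any $a$. If $\ll$
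is instead understood to leave a margin of a power of $n$ or of $\log n$, then the assertion is
contained in Theorem \ref{thm:main}.
\end{remark}

The only geometric input is the following known fact. We prove it in Appendix \ref{app:mean} to
keep the note self-contained.

\begin{lemma}\label{lem:mean}
If $\Omega\subseteq D$ has finite perimeter, then $\Per_\veps(\Omega)\leq\sigma_d\Per(\Omega)$
for all $\veps>0$, and $\Per_\veps(\Omega)\to\sigma_d\Per(\Omega)$ as $\veps\to0$.
\end{lemma}

\emph{Outline.} Subsection \ref{sec:outline} explains the idea. The opening part of Section
\ref{sec:proof} proves the moment bounds and convergence under \eqref{eq:summable}, and this is
the part that replaces the argument of \cite{GSB}. Subsections \ref{sec:loglog} and
\ref{sec:sharp} go further, and treat condition \eqref{eq:loglog} and Proposition
\ref{prop:sharp}. We do not revisit the results of \cite{GSB} for smooth boundaries.

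\subsection{Discussion}\label{sec:discussion}

We first mention later work on the same estimator, and then the sources of our method.

Davis and Sethuraman \cite{DS} proved almost sure convergence of the graph total variation, for
more general densities and weights, under the condition
$\sum_n\exp(-n\veps_n^{(d+1)/2})<\infty$. Garc\'ia Trillos, Murray and Thorpe \cite{GMT} obtained
tail bounds on manifolds. Like \cite{GSB}, both papers rely on concentration inequalities for
$U$-statistics. Laws of the iterated logarithm for component counts in sparse geometric graphs,
with polynomially decaying radii, are due to Sakihara and Tsunoda \cite{ST}.

Sorting the terms of a central moment by their overlap pattern is the classical method of moments
for subgraph counts; see Ruci\'nski \cite{Ruc}. Integrating along a spanning tree is standard for
geometric graphs \cite{Pen}. The closest precedent we know is the work of Bonnet and Gusakova
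\cite{BG} on Poisson $U$-statistics. They start from the formula for the central moments of such
statistics, note that a diagram contributing to the $m$-th moment has at most $m/2$ components,
and bound its integral using spanning trees. The first two steps in the proof of Lemma
\ref{lem:count} are a version of this for a fixed sample size, where centering each pair takes
the place of the moment formula. The third step is a count that is accurate enough to allow $m$
of order $\log\log n$.

The remaining devices are also standard. Interpolating along geometric subsequences by
monotonicity is familiar from Etemadi's proof of the strong law \cite{Ete}. The induction in
Subsection \ref{sec:sharp} is modeled on the proof of the Lov\'asz local lemma \cite{EL}. Lemma
\ref{lem:mean} goes back to D\'avila \cite{Dav}; see also \cite[Remark 4.3]{GS}. Its proof by
directional difference quotients is in the spirit of Galerne \cite{Gal}.

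\subsection{Outline of the argument}\label{sec:outline}

A term in the expansion of $\E(S_{n,\veps}-\E S_{n,\veps})^m$ is indexed by $m$ pairs of sample
points, which form a graph. Because of the centering, the term vanishes if one of the pairs meets
no other, so only graphs with at most $m/2$ components matter. We build such a graph from one
edge per component, adding the other vertices one at a time. After summing over labels, each
initial edge contributes a factor of order $n^2\veps^{d+1}$, the expected size of the cut. Each
further vertex contributes a factor of order $n\veps^d$, the expected degree. This leads to
fluctuations of order $(n^2\veps^{d+1}\max\{1,n\veps^d\})^{1/2}$, and dividing by
$n^2\veps^{d+1}$ gives $f(n,\veps)$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We write $\|X\|_m:=(\E|X|^m)^{1/m}$.

\begin{lemma}\label{lem:count}
Let $h:D\times D\to[0,1]$ be symmetric and measurable. Put $q:=\int_D\int_D h$, and suppose that
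$\int_D h(x,y)\,\Rd y\leq b$ for all $x\in D$. Then $S:=\sum_{1\leq i<j\leq n}h(\x_i,\x_j)$
satisfies, for every even $m\geq2$,
\[
\|S-\E S\|_m\leq e\,\big(\sqrt{n^2qL}+L\big),\qquad\text{where }L:=m\,(1+2\cdot3^m nb).
\]
\end{lemma}

\begin{proof}
Let $g:=h-q$. Since $q\leq b$, we have
\begin{equation}\label{eq:g}
|g|\leq1,\qquad \int_D|g(x,y)|\,\Rd y\leq2b,\qquad \int_D\int_D|g|\leq2q .
\end{equation}
For a pair $\alpha=\{i,j\}$ of distinct indices in $\{1,\dots,n\}$ put
$g_\alpha:=g(\x_i,\x_j)$. Then
\[
\E(S-\E S)^m=\sum_{(\alpha_1,\dots,\alpha_m)}\E(g_{\alpha_1}\cdots g_{\alpha_m}).
\]
Given a tuple $(\alpha_1,\dots,\alpha_m)$, let $H$ be the graph whose edges are these pairs and
whose vertices are their endpoints. Let $c$ be the number of components of $H$. Choose one edge
in each component and call it a \emph{root}. Let $t$ be the number of vertices of $H$ that lie on
no root.

\emph{Step 1: the terms that survive.} If some $\alpha_i$ is disjoint from every $\alpha_j$ with
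$j\neq i$, then $g_{\alpha_i}$ has mean zero and is independent of the other factors, so the term
vanishes. Otherwise each component contains at least two entries of the tuple, and so
$c\leq m/2$.

\emph{Step 2: the size of a term.} Extend the roots to a spanning forest $F$ of $H$. It has $c+t$
edges, so $t\leq m-c$. Keep one factor for each edge of $F$ and bound the other factors by $1$.
Now integrate out the $t$ vertices off the roots one at a time, always taking a leaf of the
remaining forest. Each gives a factor of at most $2b$, and what is left is $c$ disjoint roots.
By \eqref{eq:g},
\[
|\E(g_{\alpha_1}\cdots g_{\alpha_m})|\leq\E\prod_{\alpha\in F}|g_\alpha|\leq(2b)^t(2q)^c .
\]

\emph{Step 3: the number of terms.} Fix $c$ and $t$. There are at most $(n^2/2)^c/c!$ choices for
the set of roots, and at most $n^t$ choices for the other $t$ vertices. Different roots lie in
different components, so each $\alpha_i$ either is a root or contains one of these $t$ vertices.
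As $H$ has at most $2m$ vertices, this leaves at most $c+2mt\leq m(1+2t)\leq m3^t$ choices for
each $\alpha_i$.

Combining the three steps and using $\sum_{t=0}^k s^t\leq(1+s)^k$ for $s\geq0$, we get
\[
\E(S-\E S)^m
\leq\sum_{c=1}^{m/2}\frac{(n^2q)^c}{c!}\,m^m\sum_{t=0}^{m-c}(2\cdot3^m nb)^t
\leq\sum_{c=1}^{m/2}\frac{m^c}{c!}\,(n^2q)^cL^{m-c}.
\]
For $0\leq c\leq m/2$ we have $(n^2q)^cL^{m-c}\leq\max\{\sqrt{n^2qL},L\}^m$. Since
$\sum_c m^c/c!\leq e^m$, the lemma follows.
\end{proof}

We apply the lemma to $h=h_\veps$, with $b=\omega_d\veps^d$ and
$q=\veps^{d+1}\Per_\veps(\Omega)\leq\veps^{d+1}\sigma_d\Per(\Omega)$. Since $n(n-1)\geq n^2/2$,
we obtain, for all $n\geq2$, $\veps>0$ and even $m\geq2$,
\begin{equation}\label{eq:key}
\big\|\GPer_{n,\veps}(\Omega)-\Per_\veps(\Omega)\big\|_m
\leq4e\Big(\sqrt{\sigma_d\Per(\Omega)\,r}+r\Big),
\end{equation}
where
\begin{equation}\label{eq:r}
r:=\frac{L}{n^2\veps^{d+1}}=\frac{m}{n^2\veps^{d+1}}+\frac{2\omega_d\,m3^m}{n\veps}.
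\end{equation}

Given $p\geq1$, let $m$ be the least even integer with $m\geq p$. Then
$r\leq(m+2\omega_d m3^m)f(n,\veps)^2$. If $\veps\geq n^{-2/(d+1)}$, then $n\veps\geq n^{1/3}$ and
$f(n,\veps)\leq1$, so that $f(n,\veps)^2\leq f(n,\veps)$. As $\|\cdot\|_p\leq\|\cdot\|_m$,
inequality \eqref{eq:key} gives \eqref{eq:moments}. This proves (i).

If $n^{-2/(d+1)}\ll\veps_n\ll1$, then $f(n,\veps_n)\to0$, and convergence in $L^p$ follows from
(i) and Lemma \ref{lem:mean}. If \eqref{eq:summable} holds as well, then by (i) the series
$\sum_n|\GPer_{n,\veps_n}(\Omega)-\Per_{\veps_n}(\Omega)|^p$ has finite expectation. Its terms
therefore tend to zero almost surely, and Lemma \ref{lem:mean} gives almost sure convergence.

\subsection{Almost sure convergence under \eqref{eq:loglog}}\label{sec:loglog}

The cut $S_{n,\veps}$ is nondecreasing in both $n$ and $\veps$, so it suffices to control it on a
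geometric grid. Fix $\theta>1$, and for $j\geq2$ and $k\geq0$ put
\[
N_j:=\lceil\theta^j\rceil,\qquad\delta_k:=\theta^{-k},\qquad m_j:=2\lceil2\log j\rceil .
\]
Let $A_{j,k}$ be the right-hand side of \eqref{eq:key} for $(n,\veps,m)=(N_j,\delta_k,m_j)$. By
Markov's inequality, the bound
\begin{equation}\label{eq:grid}
\big|\GPer_{N_j,\delta_k}(\Omega)-\Per_{\delta_k}(\Omega)\big|\leq eA_{j,k}
\end{equation}
fails with probability at most $e^{-m_j}\leq j^{-4}$. By the Borel--Cantelli lemma, almost surely
\eqref{eq:grid} holds for all large $j$ and all $0\leq k\leq j$.

For large $n$, define $j=j(n)$ and $k=k(n)$ by $\theta^j\leq n<\theta^{j+1}$ and
$\delta_{k+1}<\veps_n\leq\delta_k$. Then
\begin{equation}\label{eq:sandwich}
S_{N_j,\delta_{k+1}}\leq S_{n,\veps_n}\leq S_{N_{j+1},\delta_k}.
\end{equation}
Since $n^{-2/3}\leq\veps_n\leq1$ for large $n$, we have $0\leq k<2(j+1)/3$. So eventually
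\eqref{eq:grid} applies at both grid points in \eqref{eq:sandwich}. At these points the sample
size and the radius are within constant factors of $n$ and $\veps_n$, while $m=O(\log\log n)$ and
$m3^m=O((\log n)^5)$. Hence \eqref{eq:r} and \eqref{eq:loglog} give
\[
r=O\Big(\frac{\log\log n}{n^2\veps_n^{d+1}}+\frac{(\log n)^5}{n^{1/3}}\Big)\longrightarrow0 .
\]
By \eqref{eq:grid} and Lemma \ref{lem:mean}, the graph perimeters at both grid points converge
almost surely to $\sigma_d\Per(\Omega)$. The normalization $\binom n2\veps_n^{d+1}$ lies between
the normalizations at the two grid points, whose ratio tends to $\theta^{d+3}$. By
\eqref{eq:sandwich}, almost surely every limit point of $\GPer_{n,\veps_n}(\Omega)$ lies between
$\theta^{-(d+3)}\sigma_d\Per(\Omega)$ and $\theta^{d+3}\sigma_d\Per(\Omega)$. Letting
$\theta\downarrow1$ along a sequence completes the proof of Theorem \ref{thm:main}. \qed

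\subsection{Sharpness of the rate in Theorem \ref{thm:main}}\label{sec:sharp}

We now prove Proposition \ref{prop:sharp}. First fix $\veps$ and let
$q:=\int_D\int_D h_\veps$. We claim that
\begin{equation}\label{eq:empty}
\Prob(S_{n,\veps}=0)\geq e^{-2n^2q}\qquad\text{if }nq\leq1/4 .
\end{equation}
Let $\pi_i:=\Prob(S_{i,\veps}=0)$, so that $\pi_0=\pi_1=1$. Suppose that $S_{i,\veps}=0$ and
$S_{i+1,\veps}>0$. Then for some $l\leq i$ we have $h_\veps(\x_l,\x_{i+1})=1$, while the other
$i-1$ points span no cut edge. For each $l$ these two events are independent, and therefore
\[
\pi_i-\pi_{i+1}\leq iq\,\pi_{i-1}.
\]
If $1\leq i<n$ and $\pi_{i-1}\leq2\pi_i$, it follows that
$\pi_{i+1}\geq(1-2iq)\pi_i\geq\pi_i/2$. By induction, $\pi_n\geq\prod_{i<n}(1-2iq)$. This gives
\eqref{eq:empty}, because $1-s\geq e^{-2s}$ on $[0,1/2]$.

Now let $n_k:=2^{k^2}$, and let $q_k$ be the value of $q$ for the radius $\veps_{n_k}$. By Lemma
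\ref{lem:mean} and the hypothesis, for large $k$,
\[
n_k^2q_k\leq\tfrac14\log\log n_k\leq\tfrac12\log k ,
\]
and in particular $n_kq_k\leq1/4$. Let $E_k$ be the event that the points $\x_i$ with
$n_{k-1}<i\leq n_k$ span no cut edge at radius $\veps_{n_k}$. These events are independent, and
$\Prob(E_k)\geq1/k$ for large $k$ by \eqref{eq:empty}. So almost surely infinitely many of them
occur.

On the other hand, consider the cut edges counted by $S_{n_k,\veps_{n_k}}$. For large $k$, the
probability that one of them has an endpoint with index at most $n_{k-1}$ is at most
$n_{k-1}n_kq_k\leq4^{-k}\log k$. This is summable, so almost surely it happens for only finitely
many $k$. Hence almost surely $S_{n_k,\veps_{n_k}}=0$ for infinitely many $k$. \qed

\appendix

\section{Proof of Lemma \ref{lem:mean}}\label{app:mean}

Let $u:=\1_\Omega$. By the Riesz representation theorem (see \cite[Proposition 3.6 and Corollary
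1.29]{AFP}), there are a measure $\mu$ on $D$ with $\mu(D)=\Per(\Omega)$ and a Borel unit vector
field $\nu$ such that
\[
\int_D u\divergence v\,\Rd x=-\int_D v\cdot\nu\,\Rd\mu
\qquad\text{for all }v\in C_c^\infty(D,\R^d).
\]
For $z\in B$ let $D_{\veps z}:=\{x\in D:x+\veps z\in D\}$, and put
\[
I_\veps(z):=\frac1\veps\int_{D_{\veps z}}|u(x+\veps z)-u(x)|\,\Rd x,\qquad
J(z):=\int_D|z\cdot\nu|\,\Rd\mu .
\]
The substitution $y=x+\veps z$ gives $\Per_\veps(\Omega)=\int_B I_\veps(z)\,\Rd z$. Fubini's
theorem and rotation invariance give $\int_B J(z)\,\Rd z=\sigma_d\Per(\Omega)$. By dominated
convergence, it suffices to show that $I_\veps(z)\leq J(z)$ and
$\liminf_{\veps\to0}I_\veps(z)\geq J(z)$.

Let $\psi\in C_c^\infty(D_{\veps z})$ with $|\psi|\leq1$, and put $\psi_s(x):=\psi(x-sz)$. Since
$D$ is convex, $\psi_s\in C_c^\infty(D)$ for $0\leq s\leq\veps$. Also
$\partial_s\psi_s=-\divergence(\psi_s z)$. Hence
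\[
\int_{D_{\veps z}}\psi(x)\,\frac{u(x+\veps z)-u(x)}{\veps}\,\Rd x
=\int_D u\,\frac{\psi_\veps-\psi_0}{\veps}\,\Rd x
=\frac1\veps\int_0^\veps\!\!\int_D\psi_s\;z\cdot\nu\,\Rd\mu\,\Rd s .
\]
The right-hand side is at most $J(z)$, and the supremum of the left-hand side over $\psi$ is
$I_\veps(z)$. Thus $I_\veps(z)\leq J(z)$.

Conversely, a fixed $\psi\in C_c^\infty(D)$ with $|\psi|\leq1$ is supported in $D_{\veps z}$ for
all small $\veps$, and $\psi_s\to\psi$ uniformly as $s\to0$. The same identity then shows that
$\liminf_{\veps\to0}I_\veps(z)\geq\int_D\psi\;z\cdot\nu\,\Rd\mu$. The supremum of the last
integral over $\psi$ is $J(z)$. \qed

\begin{thebibliography}{99}

\bibitem{AFP}
L.~Ambrosio, N.~Fusco, and D.~Pallara,
\emph{Functions of Bounded Variation and Free Discontinuity Problems},
Oxford University Press, 2000.

\bibitem{BG}
G.~Bonnet and A.~Gusakova,
\emph{Concentration inequalities for Poisson $U$-statistics},
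arXiv:2404.16756 (2024).

\bibitem{Dav}
J.~D\'avila,
\emph{On an open question about functions of bounded variation},
Calc. Var. Partial Differential Equations, 15 (2002), pp.~519--527.

\bibitem{DS}
E.~Davis and S.~Sethuraman,
\emph{Consistency of modularity clustering on random geometric graphs},
arXiv:1604.03993 (2016).

\bibitem{EL}
P.~Erd\H{o}s and L.~Lov\'asz,
\emph{Problems and results on 3-chromatic hypergraphs and some related questions},
in Infinite and Finite Sets, Vol.~II, North-Holland, 1975, pp.~609--627.

\bibitem{Ete}
N.~Etemadi,
\emph{An elementary proof of the strong law of large numbers},
Z. Wahrsch. Verw. Gebiete, 55 (1981), pp.~119--122.

\bibitem{Gal}
B.~Galerne,
\emph{Computation of the perimeter of measurable sets via their covariogram. Applications to
random sets}, Image Anal. Stereol., 30 (2011), pp.~39--51.

\bibitem{GMT}
N.~Garc\'ia Trillos, R.~Murray, and M.~Thorpe,
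\emph{From graph cuts to isoperimetric inequalities: Convergence rates of Cheeger cuts on data
clouds}, arXiv:2004.09304 (2020).

\bibitem{GS}
N.~Garc\'ia Trillos and D.~Slep\v{c}ev,
\emph{Continuum limit of total variation on point clouds},
Arch. Ration. Mech. Anal., 220 (2016), pp.~193--241.

\bibitem{GSB}
N.~Garc\'ia Trillos, D.~Slep\v{c}ev, and J.~von Brecht,
\emph{Estimating perimeter using graph cuts},
Adv. in Appl. Probab., 49 (2017), pp.~1067--1090.
References here are to the arXiv version, arXiv:1602.04102.

\bibitem{GLZ}
E.~Gin\'e, R.~Lata{\l}a, and J.~Zinn,
\emph{Exponential and moment inequalities for $U$-statistics},
in High Dimensional Probability II, Birkh\"auser, 2000, pp.~13--38.

\bibitem{Pen}
M.~Penrose,
\emph{Random Geometric Graphs},
Oxford University Press, 2003.

\bibitem{Ruc}
A.~Ruci\'nski,
\emph{When are small subgraphs of a random graph normally distributed?},
Probab. Theory Related Fields, 78 (1988), pp.~1--10.

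\bibitem{ST}
Y.~Sakihara and K.~Tsunoda,
\emph{Moderate deviations and laws of the iterated logarithm for geometric functionals in the
sparse regime}, arXiv:2609.14923 (2026).

\end{thebibliography}

\end{document}
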